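\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[enableskew]{youngtab}
\title{Schur's Q-polynomials and their skew analogues in any number of variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{example}{Example}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\sF}{\mathsf F}
\newcommand{\sR}{\mathsf R}
\newcommand{\sH}{\mathsf H}
\newcommand{\sV}{\mathsf V}
\newcommand{\one}{\mathbf 1}
\newcommand{\ov}{\overline}

\begin{document}

\begin{abstract}
For every $n$ we determine when $Q_{\lambda/\mu}(x_1,\dots,x_n)$ is a
multiple of a single $Q_\nu(x_1,\dots,x_n)$. The same methods prove the
conjecture of Gillespie and Salois on frayed ribbons, in a sharp general
form, and give counterexamples to the conjecture of Barekat and van
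Willigenburg on ribbons.
\end{abstract}

\maketitle

\section{Introduction}

Up to powers of two, the polynomials $Q_\nu(x_1,\dots,x_n)$ are the
characters of the irreducible polynomial representations of the queer Lie
superalgebra $\mathfrak q(n)$, and the skew Q-polynomials describe how these
representations branch. We ask when a skew Q-polynomial involves only one
$Q_\nu$. For ordinary Schur functions, van Willigenburg \cite{wi} answered
this question for both infinitely and finitely many variables. For
Q-functions in infinitely many variables, Salmasian \cite{sa} found the
solutions of $Q_{\lambda/\mu}=Q_\nu$, and Schure \cite{sc} those of
$Q_{\lambda/\mu}=fQ_\nu$. Our main result, Theorem \ref{main}, solves the
last equation in every number of variables. It contains both classifications
as the case of large $n$.

Much less is known when both sides of the equation are skew. Equalities
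between ribbon Schur functions were classified in \cite{btw}, and Barekat and
van Willigenburg \cite{bw} conjectured an analogue for ribbon Q-functions.
Gillespie and Salois \cite{gs} conjectured that a frayed ribbon is determined
by its Q-function up to one reflection. They proved this for frayed ribbons
with at most one turn and for some with two turns. Straight diagrams, ribbons
and frayed ribbons all have diagonals of weakly decreasing length. In Theorem
\ref{rigid} we find exactly those sequences of lengths for which the
Q-function separates such diagrams up to reflection. This proves the
conjecture of \cite{gs}. Proposition \ref{ribbons} shows that the conjecture
of \cite{bw} fails. We do not classify all equalities between two skew
Q-functions, even for ribbons.\\

Section 2 fixes the notation and encodes a diagram by a word. The main
result is stated and proved in Section 3. Section 4 treats equalities between
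two skew Q-functions.

\section{Shifted tableaux and their diagonals}

A {\it distinct partition} $\lambda=\{\lambda_1>\cdots>\lambda_{\ell(\lambda)}\}$
is regarded as a finite set of positive integers. For any finite set $S$ we
write $|S|$ for its cardinality, and we put $[n]=\{1,\dots,n\}$. In matrix
coordinates the shifted diagram of $\lambda$ is
$D_\lambda=\{(i,j): i\le j<i+\lambda_i\}$. By a {\it diagram} we mean a set
$D=D_{\lambda/\mu}=D_\lambda\setminus D_\mu$ with $D_\mu\subseteq D_\lambda$.

A {\it tableau} of shape $D$ is a filling by the letters
$\ov1<1<\ov2<2<\cdots$ with weakly increasing rows and columns, such that no
marked letter is repeated in a row and no unmarked letter is repeated in a
column. The function $Q_D=Q_{\lambda/\mu}$ is the sum over all tableaux of
$\prod x_i^{a_i}$, where $a_i$ counts the letters $i$ and $\ov i$. We put
$Q_\kappa=Q_{\kappa/\emptyset}$ and $P_\kappa=2^{-\ell(\kappa)}Q_\kappa$. A
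superscript $(n)$ denotes restriction to $x_1,\dots,x_n$.

We use the following standard facts; see \cite[III.8]{ma} and \cite{st}. The
functions $Q_D$ are symmetric, and there are integers
$f^\lambda_{\mu\kappa}\ge0$ with
\begin{equation}\label{LR}
Q_{\lambda/\mu}=\sum_\kappa f^\lambda_{\mu\kappa}Q_\kappa,\qquad
P_\mu P_\kappa=\sum_\lambda f^\lambda_{\mu\kappa}P_\lambda .
\end{equation}
The polynomial $Q^{(n)}_\kappa$ vanishes if $\ell(\kappa)>n$, and the
remaining ones are linearly independent. The {\it Pieri rule} says that
$f^\lambda_{\{r\}\kappa}\neq0$ exactly when $D_\kappa\subseteq D_\lambda$ and
$D_{\lambda/\kappa}$ consists of $r$ boxes, no two on the same diagonal. In
that case $f^\lambda_{\{r\}\kappa}=2^{j-1}$, where $j$ is the number of
connected components of $D_{\lambda/\kappa}$. Finally,
\begin{equation}\label{full}
Q^{(n)}_\kappa=2^n\prod_{i<j}(x_i+x_j)\;
s_{\kappa-(n-1,\dots,1,0)}(x_1,\dots,x_n)\qquad\text{if }\ell(\kappa)=n .
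\end{equation}

The $c$-th {\it diagonal} of $D$ consists of its boxes $(i,i+c-1)$. Its
length is $d_c=\lambda'_c-\mu'_c$, where $\lambda'_c$ counts the parts of
$\lambda$ that are at least $c$.

\begin{definition}
Let $D=D_{\lambda/\mu}$ be nonempty, and let $L$ be the last index with
$d_L>0$. The word of $D$ is $w_1\cdots w_L$, where
$$
w_c=\begin{cases}
\sF\ \text{(a fall, $d_{c+1}=d_c-1$)}&\text{if }c\in\lambda,\ c\notin\mu,\\
\sR\ \text{(a rise, $d_{c+1}=d_c+1$)}&\text{if }c\notin\lambda,\ c\in\mu,\\
\sH&\text{if }c\notin\lambda,\ c\notin\mu,\\
\sV&\text{if }c\in\lambda,\ c\in\mu.
\end{cases}
$$
The letters $\sH$ and $\sV$ are called level steps. The height of a level
step $w_c$ is $d_c=d_{c+1}$. The type of $D$ is the partition $\nu$ with
$\nu_k=|\{c:d_c\ge k\}|$.
\end{definition}

The word determines the numbers $d_c$, because $d_{L+1}=0$. Any word that
ends in $\sF$ and gives $d_c\geq0$ for all $c$ comes from a diagram. The
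number of diagonals of length $k\ge1$ is $\nu_k-\nu_{k+1}$. Every length up
to the maximum occurs, so the type has distinct parts.

\begin{example}\rm
Let $\lambda=\{6>4>3>1\}$ and $\mu=\{4>2\}$. In the figure each box carries
the number of its diagonal.
$$\young(::56,:34,123,:1)$$
The lengths are $2,1,2,1,1,1$, the word is $\sF\sR\sF\sV\sH\sF$, and the type
is $\{6>2\}$.
\end{example}

\begin{lemma}\label{transfer}
Write $x^S=\prod_{i\in S}x_i$. Then
$$
Q^{(n)}_D=\sum 2^{|S_1|}\prod_{c=1}^L2^{|S_{c+1}\setminus S_c|}\,x^{S_c}.
$$
The sum is over all sequences of sets $S_c\subseteq[n]$ with $|S_c|=d_c$ such
that $S_c=\{s_1<s_2<\cdots\}$ and $S_{c+1}=\{t_1<t_2<\cdots\}$ satisfy
$$
\begin{array}{ll}
s_1\le t_1\le s_2\le t_2\le\cdots&\text{if }w_c\in\{\sH,\sF\},\\
t_1\le s_1\le t_2\le s_2\le\cdots&\text{if }w_c\in\{\sV,\sR\}.
\end{array}
$$
\end{lemma}

\begin{proof}
Erase the marks of a tableau. If $(i,j),(i+1,j+1)\in D$, then
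$(i,j+1)\in D$, and the three boxes cannot carry the same number. So the
entries increase strictly along diagonal $c$, and they form a set $S_c$. The
inequalities say that rows and columns increase weakly.

Conversely, fix such an unmarked filling. The boxes carrying a given number
form disjoint paths. On each path all marks are forced, except that of the
southwestern end. The number of paths is the number of boxes minus the number
of adjacent pairs with equal entries, namely
$\sum|S_c|-\sum|S_c\cap S_{c+1}|$.
\end{proof}

Thus $Q_D$ depends only on the word, and we identify diagrams with the same
word. We record three consequences of Lemma \ref{transfer}.

\begin{itemize}
\item[$\bullet$] Let $D^a$ be obtained by interchanging $\sH$ and $\sV$. This
is the {\it antipodal reflection} of $D$, that is, its reflection in a line
running from southwest to northeast. The substitution $i\mapsto n+1-i$ shows
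that $Q_{D^a}=Q_D$, as was found in \cite{de} and \cite{sc}.

\item[$\bullet$] Let $D$ have type $\nu$, and let $m=\ell(\nu)$ be the length
of its longest diagonal. If $n<m$ then $Q^{(n)}_D=0$. If $n\ge m$, the
lexicographically leading term of $Q_D^{(n)}$ comes from the filling
$S_c=[d_c]$, which is the one used in \cite{sa,sc}. This term is $2^hx^\nu$,
where $h$ is the number of falls. Hence $Q_\nu$ occurs in $Q_D$ with
coefficient $2^{h-m}$.

\item[$\bullet$] Deleting a level step of height $0$, or an initial rise with
$d_1=0$, does not change $Q_D$. Deleting a level step of height $n$ divides
$Q^{(n)}_D$ by $x_1\cdots x_n$.
\end{itemize}

\begin{definition}
Let $n\ge m$. The $n$-reduced word of $D$ is obtained by deleting all level
steps of heights $0$ and $n$, and then the initial rise if $d_1=0$.
\end{definition}

\section{The main result}

\begin{definition}
A diagram $D$ is $n$-homogeneous if $Q^{(n)}_D=fQ^{(n)}_\nu\ne0$ for some
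number $f$ and some distinct partition $\nu$.
\end{definition}

By the description of the leading term, $\nu$ is then the type of $D$. The
cases $n<m$ and $n=m=1$ are trivial, since $Q_D^{(n)}$ is zero or a monomial.

\begin{theorem}\label{main}
Let $D$ be a nonempty diagram whose longest diagonal has length $m$, and let
$n\ge\max\{m,2\}$. Then $D$ is $n$-homogeneous if and only if its $n$-reduced
word is one of the following:
\begin{enumerate}
\item a word in the letters $\sF,\sH$, or a word in the letters $\sF,\sV$;
\item $\sR^a\sH^b\sF^m$ or $\sR^a\sV^b\sF^m$, where $1\le a<m$ and $b\ge0$;
\item $\sF^m\sR\sF$;
\item $\sF\sR\sF^m$, provided that $n=m$.
\end{enumerate}
We have $f=1$ in cases {\rm(1)} and {\rm(2)}, and $f=2$ in cases {\rm(3)} and
{\rm(4)}.
\end{theorem}

\noindent{\bf Remark.} For $n>m$ the list does not depend on $n$. Cases (1)
and (2) are then the diagrams of \cite{sa}, and (3) is the additional family
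of \cite{sc}. In particular, $m+1$ variables already decide whether $Q_D$ is
a multiple of a Q-function. For $n=m$ there are two new phenomena. Arbitrary
strings of $\sH$ and $\sV$ may be inserted at the diagonals of length $n$,
and family (4) appears. Its underlying partitions are
$\lambda=\{m+2>m+1>\cdots>3>1\}$ and $\mu=\{2\}$. For $m\geq2$ it shows that
the bound $m+1$ cannot be lowered. For example,
$Q_{431/2}=2Q_{42}+Q_{321}$.\\

Passing to the $n$-reduced word affects neither $n$-homogeneity nor $f$. This
is clear if $n>m$. If $n=m$, then $Q_D^{(n-1)}=0$, so every $\kappa$ that
occurs in $Q_D^{(n)}$ has exactly $n$ parts. By (\ref{full}), multiplication
by $x_1\cdots x_n$ adds $1$ to each of these parts.

We first derive three necessary conditions and a congruence. They reduce the
proof to a short examination of cases.

\subsection{Three necessary conditions}

A {\it plateau} of height $k$ is a maximal string of consecutive diagonals of
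length $k$.

\begin{lemma}\label{plateau}
Let $D$ be $n$-homogeneous and let $1\le k<n$. Then $D$ has at most two
plateaus of height $k$. If it has two, each is a single diagonal. If it has
one, the level steps of that plateau are all $\sH$ or all $\sV$.
\end{lemma}

\begin{proof}
We may assume $k\le m$. Let $\theta(D)$ be the coefficient of
$x^\nu x_{k+1}/x_k$ in $Q_D^{(n)}$ divided by the coefficient of $x^\nu$.
Every filling satisfies
$$
\sum_c|S_c\cap[j]|\le\sum_c\min\{d_c,j\}=\nu_1+\cdots+\nu_j .
$$
For the monomial $x^\nu x_{k+1}/x_k$ equality holds when $j\ne k$, and it
fails by one when $j=k$. Hence $S_c=[d_c]$ for all but one $c$. The
exceptional diagonal has length $k$ and carries $[k-1]\cup\{k+1\}$.

Compare the weight of this filling with that of the leading one. A
neighbouring diagonal of length $k\pm1$ imposes no condition and does not
change the weight. A neighbouring diagonal of length $k$ doubles the weight.
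It is allowed only if it precedes the exceptional diagonal by a step $\sH$,
or follows it by a step $\sV$.

So a plateau with one diagonal contributes $1$ to $\theta(D)$. A longer
plateau contributes $2$ if its steps begin with $\sV$, $2$ if they end with
$\sH$, and $4$ for each occurrence of $\sH\sV$. The total is twice the number
of maximal runs of equal letters in the plateau. The diagram $D_\nu$ has one
plateau of height $k$ and no step $\sV$. Therefore
$\theta(D)=\theta(D_\nu)\le2$, and the lemma follows.
\end{proof}

For $0\le p\le q$, let $D_{p,q}$ consist of the boxes that occupy one of the
positions $p+1,\dots,q$ on their diagonal, counted from the top. For each $k$
the sequence $c\mapsto\min\{\mu'_c+k,\lambda'_c\}$ decreases by $0$ or $1$ at
each step and ends in zeros. It therefore lists the diagonal lengths of a
straight diagram. It follows that $D_{p,q}$ is a diagram. Its diagonals have
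lengths $\min\{d_c,q\}-\min\{d_c,p\}$.

\begin{lemma}\label{window}
If $D$ is $n$-homogeneous and $0\le p<q\le n$, then $D_{p,q}$ is
$(q-p)$-homogeneous.
\end{lemma}

\begin{proof}
A tableau has the largest possible degree in $x_1,\dots,x_k$ exactly when its
letters up to $k$ fill $D_{0,k}$. The terms of $Q_D^{(n)}$ with this property
for both $k=p$ and $k=q$ add up to
$$
Q_{D_{0,p}}(x_1,\dots,x_p)\,Q_{D_{p,q}}(x_{p+1},\dots,x_q)\,
Q_{D_{q,n}}(x_{q+1},\dots,x_n).
$$
For $D_\nu$ the middle factor is the Q-polynomial of
$(\nu_{p+1},\dots,\nu_q)$. The three factors are nonzero and involve disjoint
sets of variables. So the middle factors for $D$ and $D_\nu$ are
proportional.
\end{proof}

\begin{lemma}\label{tail}
Let $n\ge2$, and let $w'$ be the word of a diagram $D'$ whose first diagonal
is a longest one and has length $n$. Let $D$ have the word $\sR w'$ or
$\sF\sR w'$. If $D$ is $n$-homogeneous, then $D'$ has exactly one diagonal of
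each of the lengths $1,\dots,n-1$. If $w'=\sF^n$, then $D$ is
$n$-homogeneous.
\end{lemma}

\begin{proof}
A diagonal of length $n$ must carry $[n]$, and any set of size $n-1$ may
stand next to it. By Lemma \ref{transfer}, $Q_D^{(n)}$ is
$e_{n-1}Q^{(n)}_{D'}$ or $2e_ne_{n-1}Q^{(n)}_{D'}$, where $e_k$ is the
elementary symmetric polynomial.

Let $\ell(\kappa)=n$. By (\ref{full}) and the ordinary Pieri rule,
$e_{n-1}Q_\kappa^{(n)}$ is the sum of the Q-polynomials obtained by adding
$1$ to all parts of $\kappa$ except the $i$-th. Here $i=n$, or $i<n$ and
$\kappa_i-\kappa_{i+1}\ge2$. There is no cancellation, by (\ref{LR}). Taking
$\kappa$ to be the type of $D'$ gives both assertions.
\end{proof}

\subsection{A congruence for diagrams without rises}\label{monotone}

We call a diagram {\it monotone} if its word has no rise, that is, if
$d_1\ge d_2\ge\cdots$. Fix a nonempty distinct partition $\nu$ with $\ell$
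parts, and put
$$
N=\nu\cup\{0\},\qquad C=[\nu_1]\setminus\nu .
$$
The monotone diagrams of type $\nu$ are the diagrams $D_{\lambda/\mu}$ with
$\mu\subseteq C$ and $\lambda=\nu\cup\mu$. The falls are at the positions in
$\nu$, and the steps $\sV$ are at the positions in $\mu$.

Let $X=\mathrm{diag}(x_1,\dots,x_n)$, and let $\one$ be the column vector of
$n$ ones. Define $n\times n$ matrices by
$$
J=\one\one^T,\qquad K_{ij}=\mathrm{sign}(j-i),\qquad A=J+K .
$$
Note that $A^T=J-K$. Put $B_c=A^T$ for $c\in\mu$, put $B_c=A$ otherwise, and
set
$$
v_a=XB_1XB_2\cdots XB_{a-1}X\one .
$$
For column vectors $z_1,\dots,z_\ell$, let $\Sigma(z_1,\dots,z_\ell)$ be the
sum of all $\ell\times\ell$ minors of the matrix with these columns. This is
an alternating multilinear form. The next lemma is closely related to Hamel's
Pfaffian formulas \cite{ha}.

\begin{lemma}\label{minors}
For a monotone diagram $D$ of type $\nu$ we have
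$Q^{(n)}_D=2^\ell\,\Sigma(v_{\nu_1},\dots,v_{\nu_\ell})$.
\end{lemma}

\begin{proof}
Let $|S|=|T|$. We claim that the minor $\det A_{S,T}$ equals
$2^{|T\setminus S|}$ if $s_1\le t_1\le s_2\le\cdots$, and is zero otherwise.
If $t_1<s_1$, the first column vanishes. If $t_1>s_2$, the first two rows are
equal. If $s_1\le t_1<s_2$, expand along the first column. If $t_1=s_2$,
subtract the second row from the first and expand along the first row. In the
last two cases we obtain $\det A_{S\setminus\{s_1\},T\setminus\{t_1\}}$,
multiplied by $1$ if $t_1\in S$ and by $2$ otherwise. The claim follows by
induction.

Hence in Lemma \ref{transfer} the power of two attached to a level step from
$S$ to $T$ is $\det(B_c)_{S,T}$, and this minor vanishes if the step is not
allowed. For a fall the same is true of $\det[A_{S,T}\,|\,\one]$. To see
this, apply the claim to $T\cup\{n+1\}$ and halve the last column.

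Let $W_c$ have the columns $XB_c\cdots XB_{a-1}X\one$, for the parts $a\ge c$
of $\nu$ in decreasing order. Then $W_c=XB_cW_{c+1}$ if $c\notin\nu$, and
$W_c=X[AW_{c+1}\,|\,\one]$ if $c\in\nu$. By the Cauchy--Binet formula and
downward induction on $c$, the minor of $W_c$ on the rows $S$ is the total
weight of the sequences $S=S_c,S_{c+1},\dots$. Now take $c=1$.
\end{proof}

\begin{proposition}\label{modfour}
Let $D=D_{(\nu\cup\mu)/\mu}$ be monotone of type $\nu$. Suppose that
$$
a,b\in N,\qquad c,c'\in C,\qquad b<c<c'<a,\qquad c+c'=a+b,
$$
and put $\kappa=(\nu\setminus\{a,b\})\cup\{c,c'\}$. Then the coefficient of
$P_\kappa$ in $2^{-\ell}Q_D$ is an integer congruent to
$2\,|\mu\cap\{c,c'\}|$ modulo $4$.
\end{proposition}

\begin{proof}
Take $n$ large. By (\ref{LR}) the integer combinations of the P-polynomials
form a ring $\Gamma$. Let $u_k=X(AX)^{k-1}\one$. By Lemma \ref{minors} for
straight diagrams, $\one^Tu_k=P_{\{k\}}$, and
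$\Sigma(u_{k_1},\dots,u_{k_\ell})$ is zero or plus or minus a P-polynomial.

Substitute $A^T=-(A-2J)$ in $v_k$ and expand. Since $J=\one\one^T$, we get
$$
\pm v_k=u_k-2\sum_{r\in\mu,\ r<k}P_{\{k-r\}}\,u_r+4y_k,
$$
where $y_k$ is a combination of the $u_i$ with coefficients in $\Gamma$.
Multilinearity gives
$$
2^{-\ell}Q_D\equiv\pm P_\nu+2\sum_{r\in\mu}\Theta_r\pmod{4\Gamma},
$$
where $\Theta_r\in\Gamma$ depends only on $\nu$ and $r$. As $\kappa\ne\nu$,
the coefficient of $P_\kappa$ modulo $4$ is additive in $\mu$. It is
therefore enough to treat $\mu=\{r\}$, so that $\lambda=\nu\cup\{r\}$.

Now the Pieri rule applies. Suppose that $f^\lambda_{\{r\}\kappa}\neq0$. The
components of $D_{\lambda/\kappa}$ correspond to its falls, so there are
$|\lambda\setminus\kappa|$ of them. Since $\ell(\lambda)=\ell+1$, the
coefficient of $P_\kappa$ in $2^{-\ell}Q_D$ is
$$
2^{|\lambda\setminus\kappa|-1+\ell(\kappa)-\ell}=2^{|\kappa\setminus\lambda|}
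=2^{|\{c,c'\}\setminus\{r\}|}.
$$
Thus the coefficient is $0$ or $4$ if $r\notin\{c,c'\}$. If
$\{c,c'\}=\{r,r'\}$, then $D_{\lambda/\kappa}$ has one box on each of the
diagonals $1,\dots,b$ and $r'+1,\dots,a$, and no other boxes. These are $r$
boxes in all, so $f^\lambda_{\{r\}\kappa}\neq0$ and the coefficient is $2$.
\end{proof}

\subsection{Examination of the cases}

In the next three subsections $D$ is $n$-homogeneous, $n\geq2$, and the word
of $D$ is $n$-reduced. We shall use the following observation.

\begin{itemize}
\item[$\diamond$] Suppose a diagram has an $n$-reduced word, a longest
diagonal of length $m\le n$, and exactly one diagonal of each length
$1,\dots,\min\{m,n-1\}$. Then its word is $\sF^m$.
\end{itemize}

Indeed, two diagonals of length $n$ would be separated by a diagonal of
length $n-1$ and followed by another one. So each of the lengths $1,\dots,m$
occurs exactly once, and all of them are needed on the way from the longest
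diagonal to the last.

\subsection{Case I: there is no rise}

Suppose that both $\sH$ and $\sV$ occur. By Lemma \ref{plateau} they occur in
different plateaus. The steps of a plateau fill an interval between two
consecutive elements of $N$. Choose one interval filled with $\sH$ and one
filled with $\sV$. Let $b$ be the lower end of the earlier one, and let $a$
be the upper end of the later one.

Apply Proposition \ref{modfour} with $c=b+1$ and $c'=a-1$. Exactly one of
$c,c'$ lies in $\mu$, so $Q_\kappa$ occurs in $Q_D$. If $b>0$ then
$\ell(\kappa)=m\le n$. If $b=0$ then $\ell(\kappa)=m+1$. In that event the
word has a level step of height $m$, so $m<n$. In both situations
$Q^{(n)}_\kappa\ne0$, which is a contradiction. Hence we are in case (1).

\subsection{Case II: there is a rise, but no fall precedes a rise}

Put $p=d_1$, so that $1\le p<m$. Each of the heights $p,\dots,m-1$ has two
plateaus. By Lemma \ref{plateau} there are no level steps at these heights.
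The level steps of height $m$ are all equal, by the same lemma if $m<n$, and
because there are none if $m=n$.

The diagram $D_{0,p+1}$ is $(p+1)$-homogeneous by Lemma \ref{window}. Its
first two diagonals have lengths $p$ and $p+1$. By Lemma \ref{tail} it has
exactly one diagonal of each length less than $p$. So $D$ has no level steps
of height less than $p$, and we are in case (2) with $a=m-p$.

\subsection{Case III: some fall precedes a rise}

There is a plateau that is entered by a fall and left by a rise. We call it
the valley, and we denote its height by $k$. Then $0\le k\le n-1$.

\vspace{1mm}
{\bf Case a: $k=0$.} By Lemma \ref{plateau}, the two neighbours of the valley
are the only diagonals of length $1$. So the word is $w'\sR\sF$, where $w'$
is the word of a diagram $D'$, and $Q_D=Q_{\{1\}}Q_{D'}$.

Let $\rho$ be the type of $D'$. By (\ref{LR}) and the Pieri rule, $Q_D$
contains the Q-function of every distinct partition obtained by adding a box
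to $\rho$. A box can be added to the first row. It can be added to row $i+1$
whenever $\rho_i-\rho_{i+1}\ge2$. Homogeneity therefore forces
$\rho_i-\rho_{i+1}=1$ for $1\le i\le\min\{m,n-1\}$. By $\diamond$ we have
$w'=\sF^m$, which is case (3).

\vspace{1mm}
In the two remaining cases $k\ge1$. The lengths must return to $k$ after the
valley. By Lemma \ref{plateau} there are exactly two diagonals of length $k$,
and the valley is the first of them. All diagonals before the valley are
longer than $k$. All diagonals after the second one are shorter than $k$.

\vspace{1mm}
{\bf Case b: $k=n-1$.} Here $m=n$. There are no level steps of height $n$, so
the first three lengths are $n,n-1,n$. By Lemma \ref{tail} and $\diamond$ the
word is $\sF\sR\sF^n$, which is case (4).

\vspace{1mm}
{\bf Case c: $1\le k\le n-2$.} Lemma \ref{plateau} also applies at height
$k+1$. The two neighbours of the valley are thus the only diagonals of that
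length. Hence the nonempty diagonals of $D_{k-1,k+2}$ have lengths
$$3,\dots,3,2,1,2,1,$$
where the initial string of threes may be empty. The $3$-reduced word of this
diagram is $\sF\sR\sF\sF$ or $\sF\sF\sR\sF\sF$. The corresponding functions
are $Q_{431/2}$ and $Q_{5421/3}$. By the Pieri rule, the first contains
$Q_{42}$ and $Q_{321}$, and the second contains $Q_{531}$ and $Q_{432}$.
Neither diagram is $3$-homogeneous, contrary to Lemma \ref{window}. So this
case does not occur.

\subsection{Proof of sufficiency}

A word as in (1) is the word of $D_\nu$ or of $D_\nu^a$.

For (2) we may assume that the level steps are $\sH$. Then
$\lambda=\{a+b+m>\cdots>a+b+1\}$ and $\mu=\{a>\cdots>1\}$. The main theorem
of \cite{sa} states in particular that $Q_{\lambda/\mu}$ is a Q-function when
$\lambda=\{p+q+r>p+q+r-1>\cdots>p\}$ and $\mu=\{q>\cdots>1\}$, with
$p,q\ge1$ and $r\ge0$. We apply it with $p=a+b+1$, $q=a$ and $r=m-a-1$.

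In case (3) we have $Q_D=Q_{\{1\}}Q_{\{m>\cdots>1\}}$. The Pieri rule gives a
single term, because only one box can be added to a staircase. Case (4) is
the last assertion of Lemma \ref{tail}.

The values of $f$ follow by counting falls. This completes the proof of
Theorem \ref{main}. \qed

\section{Equality of two skew Q-functions}

Case (1) of Theorem \ref{main} shows that a straight diagram shares its
Q-function with no monotone diagram other than its reflection. We now ask
when this holds for all monotone diagrams of a given type. We keep the
notation of Section \ref{monotone}.

\begin{definition}
A distinct partition $\nu$ is rigid if, for monotone diagrams $D$ and $E$ of
type $\nu$, the equality $Q_D=Q_E$ implies $E=D$ or $E=D^a$.
\end{definition}

\begin{theorem}\label{rigid}
Let $\nu$ have $\ell\ge1$ parts, with greatest common divisor $g$. Then $\nu$
is rigid if and only if one of the following holds:
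\begin{itemize}
\item[$\bullet$] $g=1$;
\item[$\bullet$] $g\in\{2,3\}$ and $\nu=\{\ell g>\cdots>2g>g\}$.
\end{itemize}
In these cases the equality $Q_D^{(\ell+1)}=Q_E^{(\ell+1)}$ already implies
$E=D$ or $E=D^a$.
\end{theorem}

A {\it frayed ribbon} is a diagram whose diagonals have lengths
$2,1,\dots,1$. A frayed ribbon with $s$ boxes is monotone of type
$\{s-1>1\}$. Hence we obtain the conjecture of \cite{gs}.

\begin{corollary}
If $D$ and $E$ are frayed ribbons and $Q_D=Q_E$, then $E=D$ or $E=D^a$.
Equality in three variables is sufficient.
\end{corollary}

\subsection{Proof of rigidity}

Suppose that $Q_D^{(\ell+1)}=Q_E^{(\ell+1)}$. For $c\in C$, put $\zeta(c)=0$
if the words of $D$ and $E$ agree at position $c$, and put $\zeta(c)=1$
otherwise. The partitions $\kappa$ in Proposition \ref{modfour} have at most
$\ell+1$ parts. Comparing their coefficients gives
\begin{equation}\label{reflect}
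\zeta(c)=\zeta(a+b-c)\quad\text{whenever }a,b\in N,\ \ b<c<a,\ \
c,\,a+b-c\in C .
\end{equation}
The next lemma is a periodicity statement in the spirit of Fine and Wilf
\cite{fw}.

\begin{lemma}\label{period}
If $\zeta:C\to\{0,1\}$ satisfies {\rm(\ref{reflect})}, then
$\zeta(c)=\zeta(c')$ whenever $c\equiv\pm c'\pmod g$.
\end{lemma}

\begin{proof}
A {\it gap} of width $h$ is an interval $(a,a+h)$ between consecutive
elements of $N$. Apply (\ref{reflect}) first to the pair $a,a+h$ and then to
the pair $b,a+h$. For every gap $(a,a+h)$ this gives
\begin{equation}\label{shift}
\zeta(a+i)=\zeta(b+i)\qquad\text{if }b\in N,\ \ b\le a,\ \ 0<i<h,\ \ b+i\in C .
\end{equation}
Let $(a,a+H)$ be a gap of the largest width, and put $\phi(i)=\zeta(a+i)$ for
$0<i<H$. By (\ref{shift}) and (\ref{reflect}), every gap $(b,b+h)$ satisfies
\begin{equation}\label{prefix}
\zeta(b+i)=\phi(i)=\phi(h-i)\qquad(0<i<h).
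\end{equation}
If all gaps have width $H$, then $g=H$ and the lemma follows.

Otherwise we may choose the widest gap adjacent to a gap of width $h<H$. The
hypothesis and the conclusion are invariant under $c\mapsto\nu_1-c$, so we
may assume that the narrower gap comes first. Then (\ref{shift}) with $b=a-h$
gives $\phi(i)=\phi(i-h)$ for $h<i<H$. Also, (\ref{prefix}) gives
$\phi(i)=\phi(h-i)=\phi(i-h+H)$ for $0<i<h$. In other words,
$\phi(i)=\phi(i-h)$ whenever $i$ and $i-h$ are nonzero residues modulo $H$.

The orbits of the translation by $h$ on $\mathbb Z/H\mathbb Z$ are cycles,
and a cycle remains connected when one point is removed. So $\phi$ extends to
a function on $\mathbb Z$ with period $\gcd(h,H)$. This function is even, by
(\ref{prefix}). Let $p$ be its least period. Then $p$ divides $H$, and
$2p\le H$.

We claim that $p$ divides every width. If not, let $(b,b+h')$ be a gap
nearest to $(a,a+H)$ with $p\nmid h'$. The reflection $c\mapsto\nu_1-c$ does
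not change $\phi$, so we may assume $b<a$. There are two possibilities.
\begin{itemize}
\item[$\bullet$] If $h'>p$, then (\ref{prefix}) gives
$\phi(i)=\phi(h'-i)=\phi(i-h')$ for $i=1,\dots,p$.
\item[$\bullet$] If $h'<p$, let $h'<i<h'+p$. The gap following $(b,b+h')$ has
width at least $p$, so it contains $b+i$. Moreover $i<H$. By (\ref{prefix})
and (\ref{shift}) we have $\phi(i-h')=\zeta(b+i)=\phi(i)$. This covers all
residues modulo $p$ but one. The last residue follows because
$\phi(i)-\phi(i-h')$ sums to zero over a period.
\end{itemize}
In both cases $h'$ is a period of $\phi$, contrary to $p\nmid h'$.

Thus $p$ divides every element of $N$, and hence it divides $g$. By
(\ref{prefix}), $\zeta$ is the restriction to $C$ of the even function
$\phi$, which has period $p$.
\end{proof}

In both cases of Theorem \ref{rigid}, any two elements of $C$ are congruent
up to sign modulo $g$. So $\zeta$ is constant, which means that $E=D$ or
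$E=D^a$.

\subsection{The remaining types are not rigid}

We extend the composition of transpositions of \cite{bw} from ribbons to
monotone diagrams. Let $\beta$ be a word in $\sH,\sV$. Write $\ov\beta$ for
the word with $\sH$ and $\sV$ interchanged, and $\beta^t$ for the reverse of
$\ov\beta$. Put
$$
M_\beta=XB_1XB_2\cdots X,
$$
where $B_i$ is $A$ or $A^T$ according as the $i$-th letter of $\beta$ is
$\sH$ or $\sV$. Then $M_{\beta^t}=M_\beta^T$.

Let $g\ge2$, let $\beta$ have length $g-1$, and let
$\sigma=(\sigma_1,\sigma_2,\dots)$ be a sequence of signs. We define a
monotone diagram $D(\beta,\sigma)$ of type $\nu$ as follows. Between
consecutive multiples of $g$ we write $\beta,\beta^t,\beta,\dots$ in turn. At
a position $jg\in C$ we write $\sH$ if $\sigma_j=1$, and $\sV$ if
$\sigma_j=-1$.

\begin{lemma}\label{compose}
$Q_{D(\beta,\sigma)}=Q_{D(\beta,-\sigma)}=Q_{D(\beta^t,\sigma)}$.
\end{lemma}

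\begin{proof}
Put $M=M_\beta$ and
$$z_j=M(J+\sigma_1K)M^T(J+\sigma_2K)M\cdots\one,$$
with $j$ factors that are alternately $M$ and $M^T$. Let $Z$ have the columns
$z_j$ with $jg\in\nu$. We claim that
$Q^{(n)}_{D(\beta,\sigma)}=\pm2^\ell\,\Sigma(Z)$. If $\sigma_j=1$ for all
$jg\in\nu$, this is Lemma \ref{minors}. Changing such a $\sigma_j$ replaces
each $z_k$ with $k>j$ by $-z_k$ plus a multiple of $z_j$, so it changes
$\Sigma(Z)$ at most by a sign.

By Okada's minor summation formula \cite{ok}, $\Sigma(Z)$ is, up to sign, the
Pfaffian of
$$
Z^TKZ\quad(\ell\text{ even}),\qquad
\begin{pmatrix}Z^TKZ&Z^T\one\\-\one^TZ&0\end{pmatrix}\quad(\ell\text{ odd}).
$$
Expand $\one^Tz_j$ and $z_i^TKz_j$, using $J=\one\one^T$. Each term is a
product of signs and of scalars of the form
$$\one^TM_1KM_2K\cdots KM_r\one,$$
where the $M_i$ alternate between $M$ and $M^T$. Transposing such a scalar
shows that it vanishes if $r$ is even. If $r$ is odd, it shows that the
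scalar is unchanged when $M$ and $M^T$ are interchanged.

Hence replacing $\beta$ by $\beta^t$ does not change the Pfaffian. Moreover,
only terms with an even total number of factors $K$ survive. So
$\sigma\mapsto-\sigma$ fixes $\one^Tz_j$ and negates $z_i^TKz_j$, and it
changes the Pfaffian at most by a sign. The signs are determined by the
positivity of the coefficients of $Q_D$.
\end{proof}

Suppose that $g\ge2$ and $\nu\ne\{\ell g>\cdots>g\}$. Then $C$ contains a
multiple of $g$. The words of $D(\beta,\sigma)$ and $D(\beta,-\sigma)$ differ
at that position and agree at position $1\in C$.

Suppose next that $g\ge4$, and take $\beta=\sH^{g-2}\sV$, so that
$\beta^t=\sH\sV^{g-2}$. The words of $D(\beta,\sigma)$ and
$D(\beta^t,\sigma)$ agree at position $1$ and differ at position $2$.

In both cases $\nu$ is not rigid. This completes the proof of Theorem
\ref{rigid}. \qed

\subsection{Ribbons}

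A {\it ribbon} is a monotone diagram whose type has one part. Its word is
$u\sF$, where $u$ is a word in $\sH,\sV$, and we denote the ribbon by $u$.
Rotation through $180^\circ$ reverses $u$, and transposition replaces $u$ by
$u^t$.

Two products of ribbons are used in \cite{bw}. For $\alpha=a_1\cdots a_r$
they are, up to the direction of reading,
$$
\alpha\circ\gamma=\gamma\,a_1\gamma\,a_2\gamma\cdots,\qquad
\alpha\bullet\gamma=\gamma\,a_1\gamma^t a_2\gamma\cdots,
$$
each with $r+1$ blocks. We call a product {\it proper} if the words $\alpha$
and $\gamma$ are both nonempty. The conjecture of \cite{bw} accounts for all
equalities between ribbon Q-functions by factorizations into these products,
in which individual factors are rotated or transposed. For a ribbon that is
not a proper product, it therefore allows only the ribbons obtained from it
by rotation and transposition.

\begin{proposition}\label{ribbons}
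For every word $\beta$ in $\sH,\sV$, the ribbons
$$
u=\beta\,\sH\,\ov\beta\,\sH\,\beta\qquad\text{and}\qquad
u'=\beta\,\sV\,\ov\beta\,\sV\,\beta
$$
have the same Q-function. If $\beta=\sH^k\sV$ with $k\ge2$, then $u$ is not a
proper product, and $u'$ cannot be obtained from $u$ by rotation and
transposition.
\end{proposition}

\begin{proof}
Put $M=M_\beta$ and $\ov M=M_{\ov\beta}$. By Lemma \ref{minors},
$Q^{(n)}_u$ and $Q^{(n)}_{u'}$ are the values at $\sigma=1$ and $\sigma=-1$
of
$$2\,\one^TM(J+\sigma K)\ov M(J+\sigma K)M\one .$$
The coefficient of $\sigma^1$ in this polynomial is
$2(G+G')\,\one^TM\one$, where
$$
\begin{array}{l}
G=\one^TMK\ov M\one=\frac14\big(Q^{(n)}_{\beta\sH\ov\beta}-Q^{(n)}_{\beta\sV\ov\beta}\big),\\[2mm]
G'=\one^T\ov MKM\one=\frac14\big(Q^{(n)}_{\ov\beta\sH\beta}-Q^{(n)}_{\ov\beta\sV\beta}\big).
\end{array}
$$
Since $Q_{D^a}=Q_D$, we have $G'=-G$. Hence $Q_u=Q_{u'}$.

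Now let $\beta=\sH^k\sV$ with $k\geq2$. Then
$$
u=\sH^k\sV\sH\sV^k\sH^{k+2}\sV,\qquad u'=\sH^k\sV^{k+2}\sH\sV\sH^k\sV .
$$
Rotation and transposition preserve the sequence of run lengths up to
reversal. The sequences $(k,1,1,k,k+2,1)$ and $(k,k+2,1,1,k,1)$ are neither
equal nor reverses of each other.

Suppose that $u$ is a proper product with first block $\gamma$. If $\gamma$
is a single letter, the letters of $u$ in odd positions are constant or
alternate. This is impossible, because $u$ contains both $\sV\sV$ and
$\sH^4$. So $\gamma$ begins with $\sH\sH$, and $\gamma^t$ ends with
$\sV\sV$. Since $u$ ends with $\sH\sV$, its last block must be $\gamma$.

Thus $\gamma$ contains a $\sV$, and so it begins with $\sH^k\sV$. This word
occurs in $u$ only at the beginning and at the end. Hence $\gamma=\beta$, and
the second block is $\ov\beta$. But $\ov\beta$ begins with $\sV$, while both
$\beta$ and $\beta^t$ begin with $\sH$. This is a contradiction.
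\end{proof}

\begin{example}\rm
For $k=2$ we obtain the ribbons with $12$ boxes whose row lengths, read from
the bottom, are $(3,2,1,5,1)$ and $(3,1,1,1,2,3,1)$. As a check by hand,
Lemma \ref{minors} with $n=2$ and $x_1=x_2=1$ gives the value $6112$ for
both. Larger values of $k$ give counterexamples with $15,18,21,\dots$ boxes.
\end{example}

\end{document}
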